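# CARDINAL PRESERVING IDEALS AND THE EFFECTIVE CONTINUUM HYPOTHESIS

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove in ZFC that if $\aleph_2$ carries a presaturated ideal, then every universally Baire well-founded relation on the reals has height less than $\aleph_2$. For any regular $\lambda$, the bound $\lambda$ follows from an $\aleph_1$-presaturated ideal on $\lambda$ which does not concentrate on cofinality $\omega$. If there is a measurable cardinal and $NS_{\aleph_1}$ is saturated, then no ideal on $\aleph_2$ is presaturated. The method also shows that, given large cardinals, weakly proper forcing changes neither $\boldsymbol\delta^1_2$ nor the theory of $L(\mathbb R)$ with ordinal parameters.

---

Gitik and Shelah [G-S1] used $\kappa$-presaturation to build models in which forcing with $NS_\lambda$ preserves small cardinals. We study what such ideals imply about the reals, and whether they can exist on $\aleph_2$ while $NS_{\aleph_1}$ is saturated.

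The two questions are linked by a theorem of Woodin [W]. If $NS_{\aleph_1}$ is saturated and there is a measurable cardinal, then $\boldsymbol\delta^1_2=\aleph_2$, so CH fails in a definable way. Foreman and Magidor [F-M] used generic embeddings to exclude such failures. Their argument requires the forcing to be *reasonable*: the old countable sets of ordinals must remain stationary. So does the embedding theorem of Neeman and Zapletal [N-Z].

A presaturated ideal on $\aleph_2$ directly gives less. The old countable sets remain cofinal, that is, the forcing is *weakly proper* in the sense of [W]. To reach a reasonable forcing one needs a further hypothesis, such as the existence of a positive approachable set. Cox and Eskew [C-E] showed that this hypothesis holds if $2^{\aleph_0}\le\aleph_2$. Woodin [W, Chapter 11] asked whether the covering of countable sets alone preserves $\boldsymbol\delta^1_2$ and $\mathrm{HOD}^{L(\mathbb R)}$.

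In Section 1 we answer this positively for all set forcing extensions (Theorems 1.6 and 1.9, Corollary 1.7). In Section 2 we prove the results on ideals (Theorems 2.2 and 2.3), with no assumption on approachability or on the size of the continuum. The idea is that covering puts each new real into a small Suslin set of the ground model, and that a boundedness theorem of Steel controls such sets.

**Notation.** $\mathbb R={}^\omega\omega$. For a tree $T$ on $\omega^k\times X$, $[T]$ is its set of branches and $p[T]\subseteq\mathbb R^k$ is its projection. The statements "$x\in p[T]$" and "$p[T]\cap p[S]=\emptyset$" are absolute between transitive models of ZFC. Such a tree is *$\lambda$-small* if $|X|<\lambda$; we may then take $X$ to be an ordinal below $\lambda$.

A well-founded relation $\prec$ on $\mathbb R$ has the rank function $\rho(y)=\sup\{\rho(x)+1: x\prec y\}$. The range of $\rho$ is an ordinal, the *height* of $\prec$.

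The letter $D$ stands for a normal filter on a regular $\lambda>\aleph_0$, and $D^+$ for its positive sets, viewed also as a forcing. $NS^\theta_\lambda$ is the restriction of the nonstationary ideal to cofinality $\theta$. Throughout, $G$ is generic over $V$ for a set forcing $Q$.

## 1. Covering and the Preservation of Ranks

**Definition 1.1.** Let $\lambda$ be an uncountable cardinal of $V$. The extension $V[G]$ has *$\lambda$-covering* if every countable set of ordinals in $V[G]$ is contained in some $b\in V$ with $|b|^V<\lambda$. The forcing $Q$ is *weakly proper* if it forces $\aleph_1$-covering.

The next notion is due to Feng, Magidor and Woodin [F-M-W].

**Definition 1.2.** A set $A\subseteq\mathbb R^k$ is *$Q$-Baire* if there are trees $U,U'$ such that $A=p[U]$ and $Q$ forces that $p[U]$ and $p[U']$ are complements. We then write $A^G$ for $p[U]$ as computed in $V[G]$; this does not depend on the trees. The set $A$ is *universally Baire* if it is $Q$-Baire for every $Q$.

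Steel [St1] proved that, under AD, each limit ordinal $\kappa<\Theta$ is the length of a norm which is bounded on $\nu$-Suslin sets for all $\nu<\mathrm{cf}\,\kappa$; see also [J, Section 2]. The following lemma is essentially his theorem. We need it in ZFC and with an explicit description of the domain of the norm, so we give a proof.

**Lemma 1.3.** *Let $\prec$ be a well-founded relation on $\mathbb R$ with rank function $\rho$. Let $\lambda$ be an uncountable cardinal, and let $\kappa$ be an ordinal in the range of $\rho$ with $\mathrm{cf}\,\kappa\ge\lambda$. Then there is a $\lambda$-small tree $T$ such that the set*
$$A_T=\{(x,y): x\prec y\text{ and }y\in p[T]\}$$
*has the following properties:*

*(a) $\{\rho(x):(x,y)\in A_T\}$ is an unbounded subset of $\kappa$;*

*(b) if $S$ is a $\lambda$-small tree and $p[S]\subseteq A_T$, then $\{\rho(x):(x,y)\in p[S]\}$ is bounded in $\kappa$.*

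**Proof:** Call a $\lambda$-small tree $T$ on $\omega\times X$ *high* if $\sup\{\rho(y):y\in p[T]\}=\kappa$. Since $\kappa$ is a limit ordinal, every high tree satisfies (a). Suppose that (b) fails for every high tree. We shall find an infinite $\prec$-descending sequence.

We choose high trees $T_n$ on $\omega\times X_n$ such that

(i) any two branches of $T_n$ have the same restriction to $n$;

(ii) every branch of $T_{n+1}$ has the form $(x,y,f,g)$, where $x$ is its real coordinate, $(y,f)\in[T_n]$ and $x\prec y$.

Pick $w$ with $\rho(w)=\kappa$, and let $T_0$ be a countable tree with $p[T_0]=\{w\}$.

Suppose $T_n$ is given. As (b) fails for it, there is a $\lambda$-small tree $S$ on $\omega^2\times Z$ such that $p[S]\subseteq A_{T_n}$ and the ranks of the first coordinates of members of $p[S]$ are unbounded in $\kappa$. Put $X_{n+1}=\omega\times X_n\times Z$. Let $T'$ be the tree on $\omega\times X_{n+1}$ with
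$$[T']=\{(x,y,f,g): (y,f)\in[T_n]\text{ and }(x,y,g)\in[S]\}.$$
If $(x,y)\in p[S]$, then $y\in p[T_n]$. So $p[T']$ is exactly the set of first coordinates of members of $p[S]$, and $T'$ is high.

The tree $T'$ has fewer than $\mathrm{cf}\,\kappa$ nodes of length $n+1$. Hence for one such node $t$, the subtree of nodes comparable with $t$ is still high. Let $T_{n+1}$ be this subtree. Then (i) and (ii) hold.

Define $e_n:[T_{n+1}]\to[T_n]$ by $e_n(x,y,f,g)=(y,f)$. Note that $e_n(b)\restriction k$ depends only on $b\restriction k$. For each $m$ pick $b^m_m\in[T_m]$, and for $n<m$ put
$$b^m_n=e_n\circ\cdots\circ e_{m-1}(b^m_m)\in[T_n].$$
Let $n\le m\le m'$. By (i), $b^{m'}_m\restriction m=b^m_m\restriction m$, and therefore $b^{m'}_n\restriction m=b^m_n\restriction m$. So for each $n$ the sequence $\langle b^m_n:m\ge n\rangle$ converges to a branch $b_n$ of $T_n$. By continuity, $e_n(b_{n+1})=b_n$.

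Let $y_n$ be the real coordinate of $b_n$. By (ii), $y_{n+1}\prec y_n$ for all $n$, a contradiction. $\square$

Covering lets us apply (b) to pairs which are not in $V$.

**Lemma 1.4.** *Let $\prec,\rho,\lambda,\kappa,T$ be as in Lemma 1.3. Suppose that $\prec$ is the projection of a tree $U$ in $V$, and that $V[G]$ has $\lambda$-covering. In $V[G]$, let $(x,y)\in p[U]$ with $y\in p[T]$. Then there are a $\lambda$-small tree $S\in V$ and an ordinal $\beta<\kappa$ such that $(x,y)\in p[S]$ and*
$$V\models\text{``}\rho(x')<\beta\text{ for all }(x',y')\in p[S]\text{''}.$$

**Proof:** We may assume that $U$ is a tree on $\omega^2\times\gamma$ for an ordinal $\gamma$. In $V[G]$ choose $h$ with $(x,y,h)\in[U]$. Cover the range of $h$ by a set $b\in V$ with $|b|^V<\lambda$, and let $U_b$ be the restriction of $U$ to $\omega^2\times b$.

Let $S\in V$ be the tree of finite approximations to tuples $(x',y',h',f')$ with $(x',y',h')\in[U_b]$ and $(y',f')\in[T]$. It is $\lambda$-small, and $(x,y)\in p[S]$ in $V[G]$. In $V$ we have $p[S]\subseteq A_T$, so Lemma 1.3(b) gives $\beta$. $\square$

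We shall use the following standard results of Woodin, which rest on work of Martin and Steel; see [W, Chapter 2], [L, Chapter 3] and [St2].

**Fact 1.5.** *Assume there is a proper class of Woodin cardinals, and let $A$ be universally Baire. Then, for every set generic $G$:*

*(a) $(H(\omega_1)^V,\in,A)$ is an elementary substructure of $(H(\omega_1)^{V[G]},\in,A^G)$;*

*(b) $(A,\mathbb R)^\#$ exists and is universally Baire, and $((A,\mathbb R)^\#)^G=(A^G,\mathbb R^{V[G]})^\#$. In particular, every set of reals in $L(A,\mathbb R)$ is universally Baire.*

For reasonable forcing, the next theorem is due to Foreman and Magidor [F-M].

**Theorem 1.6.** *Assume there is a proper class of Woodin cardinals and that $V[G]$ has $\aleph_1$-covering. Let $\le$ be a universally Baire prewellordering of $\mathbb R$. Then every real of $V[G]$ is $\le^G$-equivalent to a real of $V$.*

**Proof:** We may assume that $\le$ has a greatest class: copy $\le$ onto the reals beginning with $0$, and put all other reals in one class on top. By Fact 1.5(a), $\le^G$ is a prewellordering of $\mathbb R^{V[G]}$ which extends $\le$, and the greatest reals of $V$ remain greatest.

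Let $\rho$ and $\rho^G$ be the rank functions of the strict parts $<$ and $<^G$. It suffices to prove that $\rho^G(w)=\rho(w)$ for all $w\in\mathbb R^V$. Indeed, the two prewellorderings then have the same length, and every rank is attained in $V$.

Suppose this fails, and take a counterexample $w$ with $\kappa=\rho(w)$ least. Then $\rho^G(w)>\kappa$.

First suppose that $\kappa$ is $0$, a successor, or of cofinality $\omega$ in $V$. Then $V$ has a countable set $C$ of predecessors of $w$ such that every $v<w$ satisfies $v\le c$ for some $c\in C$. By Fact 1.5(a) this remains true in $V[G]$. So $\rho^G(w)=\sup_{c\in C}(\rho^G(c)+1)=\kappa$, which is impossible.

Hence $\mathrm{cf}^V\kappa\ge\aleph_1$. Apply Lemma 1.3 to $<$ and $\kappa$ with $\lambda=\aleph_1$, and let $T$ be the resulting countable tree. By 1.3(a), $V$ satisfies
$$\forall v<w\ \exists x,y\ (v\le x<y\ \wedge\ y\in p[T]).$$
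By Fact 1.5(a), this holds for $\le^G$ in $V[G]$. Taking $v$ with $\rho^G(v)=\kappa$, we obtain $x<^Gy$ with $y\in p[T]$ and $\rho^G(x)\ge\kappa$.

Some tree of $V$ projects to $<$ in $V$ and to $<^G$ in $V[G]$. So Lemma 1.4 gives a countable tree $S\in V$ with $(x,y)\in p[S]$, and a real $v_0<w$ in $V$, such that $V$ satisfies
$$\forall (x',y')\in p[S]\ \ x'\le v_0.$$
By Fact 1.5(a) once more, $x\le^Gv_0$. The minimality of $\kappa$ now gives $\rho^G(x)\le\rho^G(v_0)=\rho(v_0)<\kappa$, a contradiction. $\square$

This extends the embedding theorem of [N-Z] to weakly proper forcing. That such an embedding can be derived from a result on prewellorderings is remarked in [N-Z].

**Corollary 1.7.** *Under the hypotheses of Theorem 1.6, for every universally Baire $A$ there is an elementary embedding*
$$k:L(A,\mathbb R^V)\to L(A^G,\mathbb R^{V[G]})$$
*which sends $A$ to $A^G$ and fixes every real and every ordinal. In particular, $\Theta^{L(\mathbb R)}$ and $\mathrm{HOD}^{L(\mathbb R)}$ are the same in $V$ and in $V[G]$.*

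**Proof:** Let $c_\xi$ and $c'_\xi$ $(\xi\in\mathrm{Ord})$ enumerate the Silver indiscernibles of the two models. Every element of $L(A,\mathbb R^V)$ is the value $\tau(A,x,c_{\xi_1},\dots,c_{\xi_n})$ of a definable function $\tau$, where $x$ is a real and $\xi_1<\dots<\xi_n$. The same holds for the second model. By Fact 1.5(b), the first sharp is contained in the second. So
$$k(\tau(A,x,c_{\xi_1},\dots,c_{\xi_n}))=\tau(A^G,x,c'_{\xi_1},\dots,c'_{\xi_n})$$
defines an elementary embedding. It remains to see that every ordinal $\eta$ is in its range.

Write $\eta=\tau(A^G,x,\vec c\,')$ with $x\in V[G]$. We may assume that $\tau$ is defined so as to take only ordinal values. In $V$, put $u\le_\tau v$ iff $\tau(A,u,\vec c)\le\tau(A,v,\vec c)$.

This prewellordering is a continuous preimage of $(A,\mathbb R)^\#$. So it is universally Baire, and $\le_\tau^G$ is defined in the same way from $A^G$ and $\vec c\,'$. By Theorem 1.6, $x$ is $\le^G_\tau$-equivalent to some $u\in V$. Then $\eta=k(\tau(A,u,\vec c))$.

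Thus $k$ fixes all ordinals, and hence all sets of ordinals. The last assertion follows by elementarity. $\square$

For $\boldsymbol\delta^1_2$, sharps are enough. Part (a) below is due to Martin and Solovay [M-S]; see also [F-M-W, Section 3]. Part (b) is the classical identity $\boldsymbol\delta^1_2=u_2$; see [W, Chapter 3].

**Fact 1.8.** *(a) Suppose that there is a measurable cardinal above $|Q|$, or that every set has a sharp. Then every real of $V[G]$ has a sharp, and there is a tree in $V$ which projects, both in $V$ and in $V[G]$, to the $\Pi^1_2$ set $\{x^\#:x\in\mathbb R\}$.*

*(b) If every real has a sharp, then $\boldsymbol\delta^1_2=\sup\{(\omega_1^+)^{L[x]}:x\in\mathbb R\}$, where $\omega_1$ is the true $\omega_1$.*

**Theorem 1.9.** *Suppose that there is a measurable cardinal above $|Q|$, or that every set has a sharp. If $V[G]$ has $\aleph_1$-covering, then $(\boldsymbol\delta^1_2)^{V[G]}=(\boldsymbol\delta^1_2)^V$.*

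**Proof:** By covering, the two models have the same $\omega_1$; call it $\alpha$. Given a real $x\in V[G]$, we must find a real $z\in V$ with $(\alpha^+)^{L[x]}\le(\alpha^+)^{L[z]}$.

Take a branch witnessing that $x^\#$ is in the projection of the tree of Fact 1.8(a). Cover its ordinals by a countable set of $V$, and restrict the tree to that set. This gives a tree $S\in V$ on $\omega\times\omega$ such that $x^\#\in p[S]$ and, in $V$, every member of $p[S]$ is a sharp. Let $z\in V$ be a real coding $S$.

The rest is the usual boundedness argument for analytic sets of sharps. Let $H$ be $\mathrm{Col}(\omega,\alpha)$-generic over $V[G]$, and work in $V[G][H]$. The statement that every member of $p[S]$ is a sharp is $\Pi^1_2(z)$, so it still holds. Let $c\in L[H]$ be a wellordering of $\omega$ of type $\alpha+\omega$.

For $y\in p[S]$, form the Ehrenfeucht–Mostowski model of $y$ with indiscernibles ordered by $c$. Its ordinals form a wellordering $W_y$, which is coded arithmetically in $(y,c)$, uniformly in $y$. So $\{W_y:y\in p[S]\}$ is a $\Sigma^1_1(z,c)$ set of wellorderings. By the boundedness theorem, their types are below
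$$\omega_1^{L[z,c]}\le\omega_1^{L[z][H]}=(\alpha^+)^{L[z]}.$$
The type of $W_{x^\#}$ is the $(\alpha+\omega)$-th Silver indiscernible of $L[x]$. This is a cardinal of $L[x]$ above $\alpha$. Hence $(\alpha^+)^{L[x]}<(\alpha^+)^{L[z]}$. $\square$

**Remarks.**

(1) Let $|Q|<\aleph_\omega$, and suppose that no $\aleph_n^V$ with $n\ge1$ has cofinality $\omega$ in $V[G]$. Then $V[G]$ has $\aleph_1$-covering, by induction on $n$. So, under the hypotheses above, a forcing of this size can change $\boldsymbol\delta^1_2$ or $\Theta^{L(\mathbb R)}$ only by giving some uncountable $\aleph_n$ countable cofinality.

(2) Let $N\subseteq W$ be models of ZFC with the same ordinals, where $N$ is closed under sharps and countable sets of ordinals in $W$ are covered by countable sets of $N$. If every real $x\in W$ is set generic over $N$, then the proof of Theorem 1.9 applies to each $N[x]$. So $N$ computes $\boldsymbol\delta^1_2$ correctly. Woodin's question is stated for arbitrary inner models with covering, and we do not settle the case in which some real is not set generic over $N$.

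## 2. Restrictions on Cardinal Preserving Ideals

The following notion goes back to Baumgartner and Taylor [B-T]. We use it in the form given in [G-S1].

**Definition 2.1.** The filter $D$ on $\lambda$ is *$\kappa$-presaturated* if $D^+$ forces that every set of fewer than $\kappa$ ordinals is covered by a ground model set of size $\lambda$. It is *presaturated* if it is $\lambda^+$-presaturated. We use the same terms for the dual ideal.

Equivalently, given fewer than $\kappa$ maximal antichains, densely many conditions are compatible with at most $\lambda$ members of each. Every saturated normal ideal is presaturated.

**Theorem 2.2.** *Let $D$ be a normal filter on $\lambda$, and assume one of the following:*

*(1) $D$ is $\aleph_1$-presaturated and $\{\alpha<\lambda:\mathrm{cf}\,\alpha>\omega\}\in D^+$;*

*(2) $D$ is presaturated and $\lambda=\mu^+$ with $\mathrm{cf}\,\mu>\omega$, for instance $\lambda=\aleph_2$;*

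*(3) $2^\lambda=\lambda^+$, and some positive set of ordinals of uncountable cofinality forces in $D^+$ that $\aleph_1$ is preserved.*

*Then every $D^+$-Baire well-founded relation on $\mathbb R$, and so every universally Baire one, has height less than $\lambda$.*

*If in addition there is a proper class of Woodin cardinals, then $\Theta^{L(A,\mathbb R)}<\lambda$ for every universally Baire $A$.*

**Theorem 2.3.** *Suppose that there is a measurable cardinal, or that every set has a sharp. Assume that $NS_{\aleph_1}$ is saturated, or just that $\boldsymbol\delta^1_2=\aleph_2$. Then:*

*(1) every $\aleph_1$-presaturated normal ideal on $\aleph_2$ concentrates on cofinality $\omega$, so $NS_{\aleph_2}$ is not $\aleph_1$-presaturated;*

*(2) no normal ideal on $\aleph_2$ is presaturated;*

*(3) if $2^{\aleph_2}=\aleph_3$, then forcing with any normal ideal on $\aleph_2$ which concentrates on cofinality $\omega_1$ collapses $\aleph_1$. In particular, $NS_{\aleph_2}$ is not $\aleph_1$-preserving.*

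We first reduce the hypotheses to covering. The arguments in the next lemma come from [B-T] and [G-S1, Proposition 1.5].

**Lemma 2.4.** *Under any of the hypotheses (1)–(3) of Theorem 2.2, some condition in $D^+$ forces the following: the generic ultrapower $M$ is well founded, it is closed under $\omega$-sequences in $V[G]$, and $V[G]$ has $\lambda$-covering.*

**Proof:** Assume (1). Let $\dot f_n$ $(n<\omega)$ be names for ground model functions on $\lambda$, and let $I_n$ be a maximal antichain deciding $\dot f_n$. Densely many conditions $B$ are compatible with at most $\lambda$ members of each $I_n$. By normality, these members can be made disjoint by removing null sets.

Gluing the decided functions together, we get a sequence $\langle g_n:n<\omega\rangle\in V$ such that $B$ forces $[g_n]=[\dot f_n]$ for all $n$. Since $D$ is countably complete, no condition forces the $[g_n]$ to be $\in$-descending. So $M$ is well founded. The sequence of the $[g_n]$ is represented by $\alpha\mapsto\langle g_n(\alpha):n<\omega\rangle$, so $M$ is closed under $\omega$-sequences.

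Now let $G$ contain $\{\alpha:\mathrm{cf}\,\alpha>\omega\}$. Then $\lambda$ has uncountable cofinality in $M$, and hence in $V[G]$. A countable set of ordinals of $V[G]$ is contained in the range of some function $h\in V$ with domain $\lambda$. It is therefore contained in $h''\gamma$ for some $\gamma<\lambda$. This is $\lambda$-covering.

Next, (2) implies (1). Indeed, by a theorem of Shelah [S], a presaturated normal ideal on $\mu^+$ concentrates on cofinality $\mathrm{cf}\,\mu$.

Finally assume (3). Restricting $D$ to the given set, we may assume that $D$ concentrates on uncountable cofinality and that $D^+$ preserves $\aleph_1$. We claim that (1) holds. If not, there are maximal antichains $I_n$ and a condition $B$ such that every positive $A\subseteq B$ is compatible with $\lambda^+$ members of some $I_n$.

There are $\lambda^+$ pairs $(A,\xi)$ with $A\subseteq B$ positive and $\xi<\omega_1$. So we can recursively assign to them distinct pairs $(n,E)$, with $E\in I_n$ compatible with $A$. Give $(n,E)$ the label $\xi$. By density, $B$ forces that every $\xi<\omega_1$ is the label of a pair $(n,E)$ with $E\in G$. There are only countably many such pairs, so $\aleph_1$ is collapsed, a contradiction. $\square$

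The main step is a generic form of the Kunen–Martin theorem. It uses no large cardinal hypothesis beyond the embedding itself.

**Proposition 2.5.** *Suppose that in $V[G]$ there is an elementary embedding $j:V\to M$ with $M$ transitive and with critical point $\lambda$. If $V[G]$ has $\lambda$-covering, then in $V$ every $Q$-Baire well-founded relation on $\mathbb R$ has height less than $\lambda$.*

**Proof:** Suppose that $\prec$ is $Q$-Baire and well founded, with height at least $\lambda$. Copy it onto the reals beginning with $0$ and put one other real above them all. In this way we may assume that $\lambda$ is in the range of its rank function $\rho$. Let $U,U'$ be trees for $\prec$ as in Definition 1.2.

**Claim.** *If $x,y\in M$ and $(x,y)\in j(\prec)$, then $(x,y)\in p[U]$ in $V[G]$.*

Otherwise $(x,y)\in p[U']$ in $V[G]$. Applying $j$ to each node of a witnessing branch, we see that $(x,y)\in p[j(U')]$ in $V[G]$, and hence in $M$. But in $M$ the set $p[j(U')]$ is disjoint from $j(\prec)$. This proves the claim.

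As a critical point, $\lambda$ is regular and uncountable in $V$. Apply Lemma 1.3 with $\kappa=\lambda$, and let $T$ be the resulting tree. We take all $\lambda$-small trees to be on $\omega^k\times\nu$ for some $\nu<\lambda$, so that $j$ fixes them. In particular $j(T)=T$.

By 1.3(a) and elementarity, in $M$ the ranks of the first coordinates of members of $j(A_T)$ are unbounded in $j(\lambda)$. Since $j(\lambda)>\lambda$, there are $x,y\in M$ with
$$(x,y)\in j(\prec),\qquad y\in p[T],\qquad j(\rho)(x)\ge\lambda .$$
By the claim, Lemma 1.4 applies to $(x,y)$. It gives a $\lambda$-small tree $S\in V$ and an ordinal $\beta<\lambda$ such that $(x,y)\in p[S]$ and
$$V\models\text{``}\rho(x')<\beta\text{ for all }(x',y')\in p[S]\text{''}.$$
Since $j(S)=S$ and $j(\beta)=\beta$,
$$M\models\text{``}j(\rho)(x')<\beta\text{ for all }(x',y')\in p[S]\text{''}.$$
By absoluteness, $(x,y)\in p[S]$ holds in $M$. So $j(\rho)(x)<\beta<\lambda$, a contradiction. $\square$

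**Proof of Theorem 2.2:** The bound on heights follows from Lemma 2.4 and Proposition 2.5, applied to the generic ultrapower embedding.

Assume there is a proper class of Woodin cardinals. Let $A$ be universally Baire and put $B=(A,\mathbb R)^\#$. By Fact 1.5(b), every prewellordering of $\mathbb R$ in $L(B,\mathbb R)$ is universally Baire. So $\Theta^{L(B,\mathbb R)}\le\lambda$. Every set of reals in $L(A,\mathbb R)$ is a continuous preimage of $B$, so $L(B,\mathbb R)$ contains a map from $\mathbb R$ onto $\Theta^{L(A,\mathbb R)}$. Hence $\Theta^{L(A,\mathbb R)}<\Theta^{L(B,\mathbb R)}\le\lambda$. $\square$

**Proof of Theorem 2.3:** By Woodin [W, Theorem 3.17], if $NS_{\aleph_1}$ is saturated and $\mathcal P(\omega_1)^\#$ exists, then $\boldsymbol\delta^1_2=\aleph_2$. So we may assume this equality.

If one of the conclusions fails, then some normal filter $D$ on $\aleph_2$ satisfies the corresponding hypothesis of Theorem 2.2. Take $G$ and $j:V\to M$ as in Lemma 2.4. The models $M$ and $V[G]$ have the same reals, and $j(\omega_1)=\omega_1$. So $\aleph_1$ is preserved. Together with $\aleph_2$-covering, this gives $\aleph_1$-covering.

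Any measurable cardinal is larger than $|D^+|$, so Theorem 1.9 applies. Therefore
$$\aleph_2^V=(\boldsymbol\delta^1_2)^V=(\boldsymbol\delta^1_2)^{V[G]}=(\boldsymbol\delta^1_2)^M=j(\aleph_2^V).$$
This is impossible, since $\aleph_2^V$ is the critical point of $j$. $\square$

The same reasoning applies to towers of ideals; we refer to [C-V] for the definitions. A presaturated tower of inaccessible height $\delta$ is a forcing of size $\delta$ which keeps $\delta$ regular. Its generic ultrapower is well founded and closed under sequences of length less than $\delta$. A set $X$ is *internally unbounded* if every countable subset of $X$ is contained in a countable member of $X$.

The next result was known for internally approachable sets [F-M]. Related results for guessing models are in [C-V].

**Corollary 2.6.** *Suppose there is a presaturated tower of inaccessible height, with critical point $\aleph_2$, which concentrates on internally unbounded sets. Then every universally Baire well-founded relation on $\mathbb R$ has height less than $\aleph_2$. If moreover every set has a sharp, then $\boldsymbol\delta^1_2<\aleph_2$ and $NS_{\aleph_1}$ is not saturated.*

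**Proof:** Let $\delta$ be the height and $j:V\to M$ the generic embedding. By Proposition 2.5 and the proof of Theorem 2.3, it is enough to check $\aleph_1$-covering. The forcing has size $\delta$, and $\delta$ stays regular. So we need only cover a countable set $a\in V[G]$ of ordinals below some regular $\theta<\delta$.

The set $j''a$ belongs to $M$, where it is a countable subset of the internally unbounded set $j''H(\theta)^V$. So $j''a\subseteq j(b)$ for some $b\in V$ such that $j(b)$ is countable in $M$. Then $b$ is countable in $V$ and $a\subseteq b$. $\square$

**Remarks.**

(1) By [G-S2] and earlier work of Shelah, $NS^\theta_\lambda$ can be saturated only if $\lambda=\theta^+$. Theorem 2.3 shows that, in the presence of a measurable cardinal, the first two remaining ideals, $NS_{\aleph_1}$ and $NS^{\aleph_1}_{\aleph_2}$, cannot both be saturated. We do not decide whether $NS^{\aleph_1}_{\aleph_2}$ alone can be saturated.

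(2) We do not know whether the measurable cardinal, or the sharps, can be dropped from Theorem 2.3. They are used both in Woodin's theorem and in Theorem 1.9.
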